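# Two supermartingales for the free energy of directed polymers on strongly recurrent graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kajino, Konishi and Nakashima proved that, on a graph with sub-Gaussian heat kernel bounds and spectral dimension $d_s<2$, the annealed and quenched free energies of the directed polymer differ by an amount of order $\beta^{4/(2-d_s)}$. Their proof uses coarse graining, a change of measure and dependent oriented percolation. We give a short, self-contained proof that uses none of these. Each bound follows from an inequality for a single time step. The proof also gives moment bounds at every finite time, and it does not use the lower heat kernel estimate.

## 1. Introduction

### 1.1 Setting

Consider an infinite connected graph with vertex set $V$, graph distance $d$ and closed balls $B(x,r)$. Its edges carry symmetric weights $\mu_{xy}$, and $\mu_{xy}=0$ for non-adjacent $x,y$. Put $\mu_x=\sum_y\mu_{xy}$, and let $S$ be the random walk with transition matrix $P(x,y)=\mu_{xy}/\mu_x$.

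Let $d_f>0$ and $d_w>1$, and set

$$d_s=\frac{2d_f}{d_w},\qquad \alpha=\frac{d_s}{2},\qquad \gamma=\frac{2}{1-\alpha}=\frac{4}{2-d_s}.$$

As in [KKN], we assume $d_s<2$, that is $\alpha<1$, together with

$$C_\mu^{-1}\le\mu_{xy}\le C_\mu\quad\text{on every edge},\tag{BW}$$

$$C_V^{-1}r^{d_f}\le\sum_{y\in B(x,r)}\mu_y\le C_Vr^{d_f}\qquad(r\ge1),\tag{VG}$$

$$P^k(x,y)\le c_1k^{-\alpha}\exp\Big(-c_2\big(d(x,y)^{d_w}/k\big)^{1/(d_w-1)}\Big)\qquad(k\ge1).\tag{UHK}$$

The first two conditions give $C_\mu^{-1}\le\mu_x\le C_V$. Hence there is a constant $A$ with

$$\mu_x/\mu_y\le A,\qquad \#B(x,r)\le Ar^{d_f}\qquad(x,y\in V,\ r\ge1).\tag{1}$$

In particular, it makes no difference whether (UHK) is stated for $P^k$ or for its density with respect to $\mu$.

The environment $(\omega(k,y))_{k\ge1,\,y\in V}$ is i.i.d., centred and non-constant, with $\lambda(\beta)=\log\mathbb E e^{\beta\omega}<\infty$ for all real $\beta$. Non-constancy is implicit in [KKN], since otherwise there is no disorder. Define

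$$\xi_k(y)=e^{\beta\omega(k,y)-\lambda(\beta)},\qquad W_n^x=E_x\Big[\prod_{k=1}^n\xi_k(S_k)\Big],$$

where $E_x$ averages over the walk started at $x$. The partition function is $Z_n^x=e^{n\lambda(\beta)}W_n^x$. The annealed free energy is $F_a(\beta)=\lambda(\beta)$, and the quenched free energy is $F_q(\beta)=\lim_n n^{-1}\log Z_n^x$.

### 1.2 The theorem

**Theorem.** Assume (BW), (VG) and (UHK) with $d_s<2$, and fix any $\beta_0\in(0,\infty)$. There are constants $c,C\in(0,\infty)$ such that the following hold for all $\beta\in[0,\beta_0]$ and $x\in V$.

- **(a)** $\mathbb E\big[(W_n^x)^{1/2}\big]\le Ce^{-c\beta^\gamma n}$ for all $n\ge0$.
- **(b)** $\mathbb E\big[(W_n^x)^{-1/4}\big]\le2^{1/4}e^{C\beta^\gamma n}$ for all $n\ge0$.
- **(c)** The limit $F_q(\beta)$ exists almost surely and in $L^1$. It is deterministic and does not depend on $x$.

Consequently,

$$-4C\,\beta^{4/(2-d_s)}\ \le\ F_q(\beta)-F_a(\beta)\ \le\ -2c\,\beta^{4/(2-d_s)}.\tag{2}$$

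To deduce (2) from (a)–(c), use Jensen's inequality,

$$-4\log\mathbb E\big[(W_n^x)^{-1/4}\big]\le\mathbb E\log W_n^x\le2\log\mathbb E\big[(W_n^x)^{1/2}\big],$$

divide by $n$, and let $n\to\infty$. Since $\beta_0$ is arbitrary, $F_q(\beta)<F_a(\beta)$ and $W_n^x\to0$ almost surely for every $\beta>0$. So the critical points $\beta_1$ and $\beta_2$ for strong and very strong disorder both vanish. This contains all of the main theorem of [KKN] (Theorem 1.3 there).

### 1.3 Previous results

On $\mathbb Z$, where $\gamma=4$, Comets and Vargas [CV] proved that $F_q<F_a$ for all $\beta>0$. Lacoin [L] proved the upper bound in (2) by fractional moments, coarse graining and a change of measure. He also proved the lower bound for Gaussian disorder by replica coupling, and Watbled [W] extended that argument to infinitely divisible disorder. Both arguments rely on an integration by parts formula for the law of $\omega$. For general disorder, Alexander and Yıldırım [AY] obtained the lower bound by refining a percolation argument of [L]. Nakashima [N] identified the limiting constant on $\mathbb Z$.

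On graphs, (2) is due to Kajino, Konishi and Nakashima [KKN]. Their upper bound adapts [L]. Their lower bound adapts [AY] and assumes a matching lower heat kernel estimate in addition. Cosco, Seroussi and Zeitouni [CSZ] independently proved the upper bound under similar hypotheses.

I know of no later simplification of these proofs. Recent work on $\mathbb Z^2$ still uses coarse graining for upper bounds [BC] and oriented percolation for the sharp lower bound [BN].

### 1.4 What is new

The contribution is the proof of (a) and (b). Let $u_n$ be the vector of point-to-point partition functions at time $n$. We exhibit two explicit functions of $u_n$ that are supermartingales up to a deterministic exponential factor.

- For (a), the function is $\sum_z\sqrt{(u_nG)(z)}$, where $G$ is a resolvent of the walk. It replaces the covering by balls, the sum over coarse-grained paths, the change of measure and the exit time estimates.
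- For (b), the function is $(Y(u_n)/W_n^3)^{1/4}$, where $Y$ is a quadratic form. It replaces the block construction, the block second moment estimate, stochastic domination and percolation.

The proof of (b) uses only $\sup_{x,y}P^k(x,y)\le c_1k^{-\alpha}$. It therefore applies to every Markov chain that satisfies this bound and has finitely many possible steps from each state. It needs no reversibility, volume growth or lower heat kernel estimate.

Several ingredients have precedents.

- Lemma 1 is a variant of the one-step overlap estimates of Comets, Shiga and Yoshida [CSY], who also used the one-step decay of fractional moments.
- Sums of fractional powers of point-to-point partition functions, without smoothing, appear in [CV].
- Overlaps weighted by a truncated Green function go back to the localization argument of Carmona and Hu [CH2]; see also [JL], and the related energy in [BN]. The cancellation of the overlap in Section 4 is similar in spirit to replica coupling.
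- Part (c) is not new. Section 5 follows [KKN], which builds on [CH1], and includes the martingale concentration argument of [CSY, LW].

No result from these papers is assumed below.

## 2. One layer of disorder

The case $\beta=0$ is trivial, so let $0<\beta\le\beta_0$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\beta_0$, the law of $\omega$ and the constants in the hypotheses.

A *vector* means a nonzero, nonnegative, finitely supported row vector indexed by $V$. Write

$$|u|=\sum_yu(y),\qquad\|u\|^2=\sum_yu(y)^2.$$

Let $\xi=(\xi(y))_{y\in V}$ be a copy of the layer $\xi_1$, and let $\xi\cdot u$ denote the pointwise product. Define

$$u_0=\delta_x,\qquad u_n=\xi_n\cdot(u_{n-1}P),$$

so that $|u_n|=W_n^x$. Since $\xi_n$ is independent of $u_{n-1}$, every nonnegative function $\Phi$ of vectors satisfies

$$\mathbb E\,\Phi\big(\xi\cdot(uP)\big)\le\rho\,\Phi(u)\ \text{ for all }u\quad\Longrightarrow\quad\mathbb E\,\Phi(u_n)\le\rho^n\,\Phi(\delta_x).\tag{3}$$

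**Lemma 1.** There are constants $\kappa,K>0$ such that $\operatorname{Var}\xi(y)\le K\beta^2$ and, for every vector $a$ with $|a|=1$, the variable $U=\sum_ya(y)\xi(y)$ satisfies

$$\mathbb E\,U^{1/2}\le1-\kappa\beta^2\|a\|^2,\qquad\mathbb E\,U^{-1}\le1+K\beta^2\|a\|^2.$$

*Proof.* Let $\eta=\xi(y)-1$, which has mean zero. Since $\lambda''$ is positive and continuous,

$$\mathbb E\eta^2=e^{\lambda(2\beta)-2\lambda(\beta)}-1\ge c\beta^2.$$

The mean value theorem gives $|\eta|\le C\beta(1+|\omega|)e^{\beta_0|\omega|}$. Hence $\mathbb E\eta^2\le C\beta^2$ and $\mathbb E\eta^4\le C\beta^4$. Put $X=U-1$ and $q=\beta^2\|a\|^2\le\beta_0^2$. By independence,

$$\mathbb EX=0,\qquad cq\le\mathbb EX^2\le Cq,\qquad\mathbb EX^4\le3\|a\|^4\,\mathbb E\eta^4\le Cq^2.$$

For the first inequality, write $X^2=(\sqrt U-1)\,X(\sqrt U+1)$ and note that $(\sqrt U+1)^2\le4+2X\le5+X^2$. By Cauchy–Schwarz,

$$2\big(1-\mathbb E\sqrt U\big)=\mathbb E(\sqrt U-1)^2\ge\frac{(\mathbb EX^2)^2}{5\,\mathbb EX^2+\mathbb EX^4}\ge cq.$$

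For the second, use the identity $U^{-1}=1-X+X^2/U$. Convexity gives $\mathbb EU^{-2}\le\mathbb E\,\xi(y)^{-2}\le C$. Therefore

$$\mathbb EU^{-1}\le1+(\mathbb EX^4)^{1/2}(\mathbb EU^{-2})^{1/2}\le1+Cq.\qquad\square$$

## 3. The upper bound: proof of (a)

For $0<\varepsilon\le1$, define the resolvent

$$G=(e^\varepsilon-1)\sum_{k\ge1}e^{-\varepsilon k}P^k.$$

It is a stochastic matrix with positive entries. Shifting the index of summation shows that $PG\le e^\varepsilon G$ entrywise. Reversibility and (1) give

$$\sum_yG(y,z)=\sum_y\frac{\mu_z}{\mu_y}\,G(z,y)\le A.\tag{4}$$

Constants in this section do not depend on $\varepsilon$.

**Lemma 2.** For all $y\in V$,

$$\sup_zG(y,z)\le C\varepsilon^\alpha,\qquad\sum_z\sqrt{G(y,z)}\le C\varepsilon^{-\alpha/2}.$$

*Proof.* Put $r=\varepsilon^{1/d_w}d(y,z)$ and $T_k=(d(y,z)^{d_w}/k)^{1/(d_w-1)}$. Then

$$r=(\varepsilon k)^{1/d_w}\,T_k^{1-1/d_w}\le\max(\varepsilon k,T_k),$$

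so $\varepsilon k/2+c_2T_k\ge cr$. By (UHK), and by comparing the sum with an integral (recall $\alpha<1$),

$$G(y,z)\le C\varepsilon\,e^{-cr}\sum_{k\ge1}k^{-\alpha}e^{-\varepsilon k/2}\le C\varepsilon^\alpha e^{-cr}.$$

This proves the first bound. By (1), for each integer $j\ge1$ at most $Aj^{d_f}\varepsilon^{-\alpha}$ vertices $z$ have $j-1\le r<j$. Hence

$$\sum_z\sqrt{G(y,z)}\le C\varepsilon^{-\alpha/2}\sum_{j\ge1}j^{d_f}e^{-cj/2}\le C\varepsilon^{-\alpha/2}.\qquad\square$$

Now define

$$N(u)=\sum_z\sqrt{(uG)(z)},$$

which is finite by Lemma 2. We compare the effects on $N$ of one step of the walk and of one layer of disorder.

**The walk increases $N$ by at most a factor $e^{\varepsilon/2}$.** Since $PG\le e^\varepsilon G$,

$$N(uP)\le e^{\varepsilon/2}N(u).\tag{5}$$

**The disorder decreases $N$ on average.** Fix a vector $v$, and put

$$t_{yz}=v(y)G(y,z),\qquad s_z=\sum_yt_{yz}=(vG)(z)>0.$$

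For each $z$, apply Lemma 1 with $a(y)=t_{yz}/s_z$. Multiplying by $\sqrt{s_z}$ and summing over $z$ gives

$$\mathbb EN(\xi\cdot v)\le N(v)-\kappa\beta^2D,\qquad\text{where }D=\sum_{y,z}t_{yz}^2\,s_z^{-3/2}.\tag{6}$$

To bound $D$ from below, use Hölder's inequality:

$$N(v)=\sum_{y,z}t_{yz}\,s_z^{-1/2}\le D^{1/3}\Big(\sum_{y,z}\sqrt{t_{yz}}\Big)^{2/3}.\tag{7}$$

By Lemma 2, $\sum_{y,z}\sqrt{t_{yz}}\le C\varepsilon^{-\alpha/2}\sum_y\sqrt{v(y)}$. By Cauchy–Schwarz in $y$ and (4),

$$\sum_y\sqrt{v(y)}=\sum_z\sum_y\sqrt{v(y)}\,G(y,z)\le\sum_z\sqrt{As_z}=\sqrt A\,N(v).$$

So (7) yields $N(v)^3\le C\varepsilon^{-\alpha}D\,N(v)^2$, that is, $D\ge c\varepsilon^\alpha N(v)$. Inserting this into (6), we obtain a constant $c_0>0$ such that

$$\mathbb EN(\xi\cdot v)\le(1-c_0\beta^2\varepsilon^\alpha)\,N(v).\tag{8}$$

**Choice of $\varepsilon$.** Decrease $c_0$ if necessary so that $c_0\beta_0^2\le1$, and take

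$$\varepsilon=(c_0\beta^2)^{1/(1-\alpha)}\in(0,1].$$

Then $c_0\beta^2\varepsilon^\alpha=\varepsilon$. By (5) and (8),

$$\mathbb EN\big(\xi\cdot(uP)\big)\le(1-\varepsilon)e^{\varepsilon/2}N(u)\le e^{-\varepsilon/2}N(u).$$

By (3) and Lemma 2, it follows that $\mathbb EN(u_n)\le C\varepsilon^{-\alpha/2}e^{-\varepsilon n/2}$.

Finally, Lemma 2 gives $(uG)(z)\le C\varepsilon^\alpha|u|$, so

$$|u|=\sum_z(uG)(z)\le\big(C\varepsilon^\alpha|u|\big)^{1/2}N(u).$$

Thus $|u|^{1/2}\le C\varepsilon^{\alpha/2}N(u)$, and $\mathbb E[(W_n^x)^{1/2}]\le Ce^{-\varepsilon n/2}$. Since $\varepsilon$ is a constant multiple of $\beta^\gamma$, this proves (a). $\square$

## 4. The lower bound: proof of (b)

Put $\tau=K\beta^2$, with $K$ from Lemma 1, and put $h_k=c_1k^{-\alpha}$. The entries of $uP^k$ are at most $h_k|u|$ and sum to $|u|$. Hence

$$\|uP^k\|^2\le h_k|u|^2.\tag{9}$$

Let $L\ge1$ be the smallest integer with $8\tau(h_1+\dots+h_L)>1$. It exists because $\alpha<1$. Since $h_1+\dots+h_L\le CL^{1-\alpha}$, we have $L\ge c\tau^{-1/(1-\alpha)}$, and so

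$$\tau h_L\le C\tau^{1/(1-\alpha)}\le C\beta^\gamma.\tag{10}$$

Define

$$Y(u)=|u|^2+8\tau\sum_{k=1}^{L-1}\|uP^k\|^2,\qquad\Phi(u)=Y(u)^{1/4}\,|u|^{-3/4}.$$

By (9) and the minimality of $L$,

$$|u|^2\le Y(u)\le2|u|^2,\qquad\text{hence}\qquad|u|^{-1/4}\le\Phi(u)\le2^{1/4}|u|^{-1/4}.\tag{11}$$

We claim that every vector $u$ satisfies

$$\mathbb E\,\Phi\big(\xi\cdot(uP)\big)\le e^{2\tau h_L}\,\Phi(u).\tag{12}$$

By homogeneity we may assume $|u|=1$. Put $v=uP$ and $I=\|v\|^2$. The sum in $Y$ telescopes, so by (9)

$$Y(v)=Y(u)-8\tau I+8\tau\|uP^L\|^2\le Y(u)-8\tau I+8\tau h_L.$$

Since $Y$ is a quadratic form and the $\xi(y)$ are independent with mean one,

$$\mathbb EY(\xi\cdot v)=Y(v)+\sum_y\operatorname{Var}(\xi(y))\,v(y)^2\,Y(\delta_y)\le Y(v)+2\tau I.$$

Combining the last two displays with $1\le Y(u)\le2$ gives

$$\mathbb EY(\xi\cdot v)\le Y(u)-6\tau I+8\tau h_L\le Y(u)\,(1-3\tau I+8\tau h_L)\le Y(u)\,e^{-3\tau I+8\tau h_L}.$$

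On the other hand, $|v|=1$, so Lemma 1 gives $\mathbb E\big[|\xi\cdot v|^{-1}\big]\le e^{\tau I}$. In Hölder's inequality the two terms containing $I$ cancel:

$$\mathbb E\,\Phi(\xi\cdot v)\le\big(\mathbb EY(\xi\cdot v)\big)^{1/4}\Big(\mathbb E\big[|\xi\cdot v|^{-1}\big]\Big)^{3/4}\le Y(u)^{1/4}\,e^{2\tau h_L}.$$

This is (12). By (3) and (11),

$$\mathbb E\big[(W_n^x)^{-1/4}\big]\le\mathbb E\,\Phi(u_n)\le2^{1/4}e^{2\tau h_Ln},$$

and (10) completes the proof of (b). $\square$

## 5. Existence of the limit: proof of (c)

We include this standard argument for completeness. Of the hypotheses on the walk, it uses only (BW) and $\log\#B(x,n)=o(n)$, so it also covers [KKN, Proposition 1.1].

Write $W_n(x,y)$ for $u_n(y)$ when $u_0=\delta_x$. Put

$$\ell_n(x,y)=\mathbb E\log W_n(x,y),\qquad m_n(x)=\max_y\ell_n(x,y).$$

Then $\ell_n(x,y)$ is finite for $y$ in the set $R_n=\{y:P^n(x,y)>0\}\subset B(x,n)$, and equals $-\infty$ otherwise.

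**Step 1: $\log W_n^x=m_n(x)+o(n)$.** Fix $y\in R_n$ and $1\le k\le n$. Let $\mathbb E_k$ denote conditional expectation given $\xi_1,\dots,\xi_k$. Since $W_n(x,y)$ is linear in the layer $\xi_k$, we can write

$$W_n(x,y)=\widehat W\,U,\qquad U=\sum_za(z)\xi_k(z),$$

where $\widehat W>0$ and the probability vector $a$ depend only on the other layers. The $k$-th martingale increment of $\log W_n(x,y)$ is therefore

$$J_k=\mathbb E_k\log U-\mathbb E_{k-1}\log U.$$

By Jensen's inequality, and by Lemma 1 applied conditionally on the other layers,

$$\mathbb E_{k-1}e^{\pm J_k}\le\mathbb E_{k-1}[U]\;\mathbb E_{k-1}[U^{-1}]\le C.$$

For $|t|\le1$ we have $e^{tJ}\le1+tJ+t^2e^{|J|}$, so $\mathbb E_{k-1}e^{tJ_k}\le e^{Ct^2}$.

Let $\Delta_n=\max_{y\in R_n}|\log W_n(x,y)-\ell_n(x,y)|$. Iterating the last bound over $k$, and summing over $y$ and both signs, gives

$$\mathbb Ee^{t\Delta_n}\le2\,\#R_n\,e^{Ct^2n}=e^{Ct^2n+o(n)}\qquad(0<t\le1).$$

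By Jensen's inequality, $\limsup_n\mathbb E\Delta_n/n\le Ct$. By Markov's inequality and the Borel–Cantelli lemma, $\limsup_n\Delta_n/n\le2Ct$ almost surely. Let $t\downarrow0$ and use

$$|\log W_n^x-m_n(x)|\le\Delta_n+\log\#R_n.$$

It follows that $n^{-1}(\log W_n^x-m_n(x))\to0$ almost surely and in $L^1$.

**Step 2: $m_n(x)/n$ converges.** Restricting to paths that visit $y$ at time $n$ gives

$$\ell_{n+k}(x,z)\ge\ell_n(x,y)+\ell_k(y,z).\tag{13}$$

The sequence $\ell_{2n}(x,x)$ is thus superadditive. It is also finite and nonpositive. By Fekete's lemma, $\ell_{2n}(x,x)/(2n)$ has a finite limit $f$. For neighbours $x,y$, (13) gives

$$\ell_{2n+2}(x,x)\ge\ell_1(x,y)+\ell_{2n}(y,y)+\ell_1(y,x).$$

Since the graph is connected, $f$ does not depend on $x$.

We have $m_{2n}(x)\ge\ell_{2n}(x,x)$ and $m_{2n+1}(x)\ge\ell_{2n}(x,x)+m_1(x)$. Hence $\liminf_n m_n(x)/n\ge f$.

For the opposite bound, reverse the paths and the order of the layers $\xi_1,\dots,\xi_{n-1}$. By reversibility, $\mu_xW_n(x,y)/\xi_n(y)$ and $\mu_yW_n(y,x)/\xi_n(x)$ have the same law. Hence

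$$\ell_n(y,x)=\ell_n(x,y)+\log(\mu_x/\mu_y).$$

Choose $y\in R_n$ attaining $m_n(x)$, and apply (13) with $k=n$ and $z=x$. Since $\mu_y\le C_\mu\,\#B(x,n+1)=e^{o(n)}$, we obtain

$$2m_n(x)\le\ell_{2n}(x,x)+o(n).$$

Thus $m_n(x)/n\to f$. With Step 1, this proves (c), with $F_q(\beta)=\lambda(\beta)+f$, and completes the proof of the theorem. $\square$
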